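\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Two point-contact interferometer at high bias, to all orders in tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the current and all of its cumulants for a fractional quantum
Hall interferometer in the limit where the bias is large and the number of
quasiparticles that tunnel during one round trip is arbitrary. The result
holds to all orders in every tunneling amplitude, for any number of
point-contacts, and comes with a bound on the error. The backscattered
fraction of the current vanishes in this limit, and yet the standard lowest
order formula for the interference fails. Its Bessel function splits into two
Hankel functions, and each acquires a factor
$\exp[-n_j(1-e^{\mp2\pi i\nu})]$, where $n_j$ is the mean number of
quasiparticles reflected at contact $j$ per round trip. As a consequence the
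voltage nodes are displaced when the contacts are equal and disappear when
they are not. We show how the phase $2\pi\nu$ can be extracted from this
effect, or from the flux dependence of the noise, and estimate its size.
\end{abstract}
\maketitle

\section{Introduction}

Interference of fractionally charged quasiparticles has passed from proposal
to experiment \cite{Nakamura}, and the dependence of the signal on the
source-drain voltage is now used to learn about the edges that carry it. The
theory behind this use is due to Chamon, Freed, Kivelson, Sondhi and Wen
\cite{CFKSW}. They found that the Aharonov-Bohm (AB) oscillations of a Hall
bar with two weak constrictions are modulated by a Bessel function of the
voltage, and that the nodes of the modulation reveal the Luttinger liquid
exponent of the edge.

That result is of lowest order in tunneling. It was argued to hold whenever
the tunneling current $I_t$ is small compared with the Hall current $I_H$.
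However, an interferometer has a second dimensionless measure of tunneling,
the number of quasiparticles that are reflected in one time of flight. At high
bias this number can be large while $I_t/I_H$ is as small as we please.

Our purpose here is to solve the model of Ref.~\cite{CFKSW} in this regime. We
obtain the full counting statistics in closed form, with all contacts treated
nonperturbatively, and we prove that the terms left out are of higher order in
the inverse bias. The solution shows that the interfering quasiparticle braids
with the quasiparticles that make up the tunneling current itself. This
changes the size, the phase and the node structure of the oscillations.

We review earlier work below, and give a qualitative account of the effect in
Section \ref{qual}. Section \ref{model} defines the model, states the result,
and draws its consequences for the nodes and the noise. Section \ref{limits}
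compares it with known limits. Temperature is discussed in Section \ref{temp}
and experimental scales in Section \ref{est}. The derivation is in the
appendix.

\subsection{Related Work}

The formula of Ref.~\cite{CFKSW} has been extended to non-Abelian states and
to edges with several modes \cite{Bishara,Smits,Wei}, again at lowest order in
the tunneling amplitudes. Exact solutions exist for a single contact
\cite{FLS,BLZ} and for the Mach-Zehnder interferometer with equal times of
flight \cite{PA}. They do not cover the Fabry-Perot geometry, in which the
contacts act on each other with a delay.

The factor that a Poisson stream of anyons contributes to an edge correlation
function is well known from the theory of the anyon collider \cite{RLH}, where
it is interpreted as braiding in time \cite{LHS} and has been obtained by
resumming the leading terms of the Keldysh series \cite{Morel}. Han, Park,
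Gefen and Sim \cite{Han} showed that anyons injected from an additional edge
shift a Fabry-Perot pattern. Recently Girdhar, Idrisov and Schmidt
\cite{Girdhar} treated an interferometer fed by external Poisson sources, and
found damping and a phase shift governed by the number of injected anyons in
the loop. In their calculation the Poisson statistics is an input, and the
contacts of the interferometer are kept to lowest order.

Dephasing of an electronic interferometer by its own shot noise is also an
established idea \cite{Youn}. The closest work is that of Ngo Dinh, Bagrets
and Mirlin \cite{NB,NBM}. Using a real-time saddle point approximation, they
obtained dephasing rates proportional to the backscattered current for an
integer Fabry-Perot interferometer with Coulomb interactions, and for
tunneling into a Luttinger liquid with an impurity.

The form of the braiding factor and the idea of intrinsic dephasing are
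therefore not ours. What we add is the solution of the voltage-biased
fractional interferometer, in which the same contacts produce the stream and
the interference. This includes the flux dependence of every cumulant, and a
proof that the resummation gives the true asymptotics of the complete series.

\section{Qualitative Discussion}
\label{qual}

Consider two contacts a distance $a$ apart on a Hall bar at filling $\nu=1/m$,
and set $\hbar=k_B=1$ and the edge velocity $v=1$. The Josephson frequency is
$\omega=e^*V$, and we take $\omega a\gg1$. The arguments of this section are
only a guide to the result, and the derivation does not use them.

\subsection{The interfering processes}

A tunneling event lasts a time of order $1/\omega$, so on the scale $a$ it is
sharp. An event at contact $j$ at time $t$ can interfere with an event at the
other contact at time $t-a$, because the two leave their charge in the same
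place on one of the edges. On the opposite edge the charges are $2a$ apart,
which costs a factor $(2\omega a)^{-\nu}$. There are two such processes,
according to which contact acts later. Their phases are
$\omega a-\pi\nu/2\mp\theta$, where $\theta$ is the AB phase. At lowest order
they have equal magnitudes, and the nodes of Ref.~\cite{CFKSW} are the
voltages at which they cancel.

\subsection{Braiding with the tunneling current}

Other quasiparticles tunnel in the meantime, at a rate $\gamma_j$ at contact
$j$. One that tunnels early enough to send a signal to both alternatives
affects them equally, and one that can signal to neither has no effect. One
that can reach only the later alternative changes their relative phase by
$2\pi\nu$. This happens precisely when it tunnels at contact $j$ between
$t-2a$ and $t$. The number of such events is Poisson distributed with mean
$n_j=2a\gamma_j$, so the process is multiplied by
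$\exp[-n_j(1-e^{-2\pi i\nu})]$.

Each of the two processes is thus affected by only one of the contacts. Unless
$\gamma_1=\gamma_2$, they no longer have equal magnitudes and cannot cancel.

\section{Tunneling between edge states to all orders}
\label{model}

We use the model of Ref.~\cite{CFKSW}. Two free chiral edges at temperature
$T$ are coupled at $N$ distinct points by
\begin{equation}
H_{\rm tun}(t)=\sum_{j=1}^N\Gamma_j\,e^{-i\omega t}\,e^{i\sqrt g\phi(t,x_j)}
+{\rm H.c.},\qquad \Gamma_j=|\Gamma_j|e^{i\theta_j},\quad\omega>0 .
\label{H}
\end{equation}
The operators are normalized by
\begin{equation}
\langle e^{i\sqrt g\phi(t,x)}e^{-i\sqrt g\phi(0,0)}\rangle
=[iS(t-x-i0)]^{-g}\,[iS(t+x-i0)]^{-g},\qquad S(u)=\frac{\sinh\pi Tu}{\pi T}.
\end{equation}
For quasiparticle tunneling $g=\nu$. We assume $0<g<1/2$, which includes all
the fractional Laughlin states and makes an ultraviolet cutoff unnecessary.
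The flux enters through the phases $\theta_j$. We write $a_{jk}=|x_j-x_k|$ and
$L=\max a_{jk}$, and trade the amplitudes for the rates
\begin{equation}
\gamma_j=\frac{2\pi}{\Gamma(2g)}\,|\Gamma_j|^2\,\omega^{2g-1}.
\label{gamma}
\end{equation}

Tunneling is switched on at $t=0$. The number of quasiparticles transferred up
to time $\tau$ has the generating function \cite{LLL}
\begin{equation}
\chi(\lambda,\tau)=\langle U_{-\lambda}^\dagger(\tau)\,U_\lambda(\tau)\rangle,
\label{chi}
\end{equation}
where $U_\lambda$ is the time-ordered exponential of (\ref{H}) with
$\Gamma_j\to\Gamma_je^{i\lambda/2}$ and $\Gamma_j^*\to\Gamma_j^*e^{-i\lambda/2}$.
Its expansion in the amplitudes converges absolutely, as shown in the
appendix, and we take this expansion as the definition of the model.

We now let $\omega\to\infty$ at fixed $T\ge0$, $x_j$ and $\tau\ge2L$, keeping
the rates $\gamma_j$ bounded but otherwise arbitrary. In this limit
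$I_t/I_H\simeq2\pi\nu\sum_j\gamma_j/\omega$ tends to zero. Our main result is
that, for every $\eta>0$,
\begin{equation}
\ln\chi=(e^{i\lambda}-1)\Bigg\{\tau\sum_j\gamma_j
+\sum_{j\ne k}A_{jk}\sum_{s=\pm1}e^{-is\psi_{jk}}\int_{a_{jk}}^\tau dt\,
\exp\Big[n_{jk}(t)\,e^{i\lambda}\big(e^{2\pi isg}-1\big)\Big]\Bigg\}
+O(\omega^{-2g+\eta}).
\label{main}
\end{equation}
Here
\begin{equation}
A_{jk}=\frac{\Gamma(2g)}{\Gamma(g)}\,
\frac{\sqrt{\gamma_j\gamma_k}}{[\omega S(2a_{jk})]^{g}},\qquad
\psi_{jk}=\omega a_{jk}-\frac{\pi g}{2}-\theta_j+\theta_k ,
\end{equation}
and, with $y_+=\max(y,0)$,
\begin{equation}
n_{jk}(t)=\sum_m\gamma_m\big[(t-a_{mj})_+-(t-a_{jk}-a_{mk})_+\big].
\label{nt}
\end{equation}
The interference term is of order $\omega^{-g}$, and so dominates the error.
The error is uniform in the phases $\theta_j$, in bounded $\gamma_j$, and in
bounded complex $\lambda$. By Cauchy's formula it therefore applies to each
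cumulant. For two contacts, the part of $\ln\chi$ that is odd under
$\theta_1\to\theta_1+\pi$ has the smaller error
$O(\omega^{-3g+\eta}+\omega^{-1+\eta})$.

For $t\ge2L$ the numbers (\ref{nt}) take the constant values
\begin{equation}
n_{jk}=\sum_m\gamma_m\,(a_{jk}+a_{mk}-a_{mj}).
\label{n}
\end{equation}
To the stated accuracy, then, the device is stationary after one round trip,
and every cumulant grows linearly with $\tau$. From here on, current and noise
refer to this growth over any fixed interval later than $2L$. The mean
tunneling current is
\begin{equation}
\frac{I_t}{e^*}=\sum_j\gamma_j+2\sum_{j\ne k}A_{jk}\,e^{-n_{jk}(1-\cos2\pi g)}
\cos\big(\psi_{jk}-n_{jk}\sin2\pi g\big).
\label{IN}
\end{equation}

For two contacts, $n_{12}=n_1=2a\gamma_1$ and $n_{21}=n_2=2a\gamma_2$. At
$T=0$ we can write Eq.~(\ref{IN}) in a form close to the lowest order one.
Define
\begin{equation}
{\cal H}_g(x)=\sqrt\pi\,\frac{\Gamma(2g)}{\Gamma(g)}\,
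\frac{H^{(1)}_{g-1/2}(x)}{(2x)^{g-1/2}}
=\frac{2\Gamma(2g)}{\Gamma(g)}\,\frac{e^{i(x-\pi g/2)}}{(2x)^g}\,
\big[1+O(1/x)\big],
\end{equation}
where $H^{(1)}$ is the Hankel function. The real part of ${\cal H}_g$ is the
modulation function $H_g$ of Ref.~\cite{CFKSW}. With
$\theta=\theta_1-\theta_2$, and with the same error as before,
\begin{equation}
\frac{I_t}{e^*}=\gamma_1+\gamma_2+\sqrt{\gamma_1\gamma_2}\;{\rm Re}
\Big\{{\cal H}_g(\omega a)\big[B_1e^{-i\theta}+B_2e^{i\theta}\big]\Big\},
\qquad B_j=\exp\big[-n_j(1-e^{-2\pi ig})\big].
\label{I2}
\end{equation}
The interference term is small compared with $\gamma_1+\gamma_2$, but it
varies on the scale $\Delta\omega\sim1/a$. It dominates the change in $I_t$
over such a voltage step, since the rates change only by $O(1/\omega)$.

Let $\bar n=(n_1+n_2)/2$ and $\delta n=(n_1-n_2)/2$. The amplitude of the AB
oscillations in Eq.~(\ref{I2}) is
$e^*\sqrt{\gamma_1\gamma_2}\,|{\cal H}_gB_1+{\cal H}_g^*B_2^*|$, or
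\begin{equation}
|I_t^\Phi|=2e^*\sqrt{\gamma_1\gamma_2}\,|{\cal H}_g|\,e^{-\bar n(1-\cos2\pi g)}
\sqrt{\cos^2\Big(\omega a-\frac{\pi g}{2}-\bar n\sin2\pi g\Big)
+\sinh^2\big[\delta n(1-\cos2\pi g)\big]} .
\label{amp}
\end{equation}
This has three consequences.

First, the algebraic envelope is multiplied by a factor that decays
exponentially with the tunneling current, even at zero temperature.

Second, the nodes survive only if $\gamma_1=\gamma_2$. Since
$\bar n\simeq aI_t/e^*$, they then lie at
\begin{equation}
\frac{\omega a}{v}=\pi\Big(\ell+\frac{1+g}{2}\Big)
+\frac{aI_t}{e^*v}\,\sin2\pi g ,
\label{nodes}
\end{equation}
where $\ell$ is a large integer and we have restored $v$. The first term is
the prediction of Ref.~\cite{CFKSW}. The second must be subtracted before the
nodes can be used to measure $g$.

Third, for unequal contacts the checkerboard pattern in the plane of voltage
and flux turns into a single family of stripes as $|\delta n|$ grows. The two
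families can be separated by a Fourier transform, so $B_1$ and $B_2$ are
separately measurable. As a contact is opened or closed, the phase shift and
the attenuation that it produces in its own family obey
\begin{equation}
\frac{{\rm Im}\ln B_j}{{\rm Re}\ln B_j}=\cot\pi g .
\label{ratio}
\end{equation}
This ratio does not involve $a$, $v$, $e^*$ or the tunneling amplitudes.

The noise follows from a second derivative of Eq.~(\ref{main}). Writing
${\cal S}$ for twice the growth rate of the variance of the transferred
charge, we find
\begin{equation}
\frac{\cal S}{2e^{*2}}=\gamma_1+\gamma_2+\sqrt{\gamma_1\gamma_2}\;{\rm Re}
\Big\{{\cal H}_g(\omega a)\big[F_1B_1e^{-i\theta}+F_2B_2e^{i\theta}\big]\Big\},
\qquad F_j=1-2n_j(1-e^{-2\pi ig}).
\label{noise}
\end{equation}
At lowest order the relation ${\cal S}=2e^*I_t$ would hold for the oscillating
part as well as for the background. Instead, each family of stripes has its
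own complex Fano factor $F_j$, and
$\arg(1-F_j)=\pi/2-\pi g$. This comparison of noise and current is made at a
single setting of the gates, so it does not require knowledge of how the gates
change $\theta_j$.

\section{Limiting Cases}
\label{limits}

When $n_j\ll1$ we have $B_j\simeq1$, and the interference term in
Eq.~(\ref{I2}) becomes $2\sqrt{\gamma_1\gamma_2}\,H_g(\omega a)\cos\theta$.
This is the result of Ref.~\cite{CFKSW}. For $g<1/2$ its validity at large
$\omega a$ thus requires $aI_t/e^*v\ll1$, a condition stronger than
$I_t\ll I_H$ by a factor of order $\omega a/v$.

Free fermions lie outside the range of our derivation, but setting $g=1$ in
Eq.~(\ref{I2}) gives $B_j=1$. This agrees with the exact solution for that
case \cite{CFKSW}, in which the separation enters the transmission coefficient
only through a phase. For small $g$, the leading term of $\ln B_j$ is
$-2\pi ign_j$. It describes the reduction of the voltage across the
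interferometer by the mean reflected current. At $\nu=1/3$ the actual phase
shift, $n_j\sin2\pi g$, is only $0.41$ of this mean field value.

Finally, suppose that a third contact $m$ lies outside the pair $j,k$, on the
side of $j$. By Eq.~(\ref{n}) it adds $2a_{jk}\gamma_m$ to $n_{jk}$ and
nothing to $n_{kj}$. These are the exponents found in Ref.~\cite{Girdhar} for
a Poisson source on one incoming edge. Here the statistics of the source
follows from the Hamiltonian. A contact between $j$ and $k$ adds
$2a_{mk}\gamma_m$ to $n_{jk}$.

\section{Finite Temperature Effects}
\label{temp}

Equation (\ref{main}) holds at any fixed temperature, with no restriction on
$Ta$. The temperature appears only in $A_{jk}$. For two contacts, the
interference terms in Eqs.~(\ref{I2}), (\ref{amp}) and (\ref{noise}) are
multiplied by
\begin{equation}
\left[\frac{2\pi Ta}{\sinh2\pi Ta}\right]^g .
\end{equation}
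Equations (\ref{nodes}) and (\ref{ratio}) and the factors $F_j$ are
unchanged. For $Ta\gg1$, the stripes belonging to contact $j$ fall off as
$e^{-a/a_j}$, with
\begin{equation}
\frac{v}{a_j}=2\pi gT+2\gamma_j(1-\cos2\pi g).
\label{coh}
\end{equation}
The first term is the thermal rate of Ref.~\cite{CFKSW}. The second limits the
coherence length however far the sample is cooled.

\section{Numerical Estimates}
\label{est}

We take $\nu=1/3$, $v=10^5\,{\rm m/s}$ and $a=10\,\mu{\rm m}$, values
considered in Ref.~\cite{CFKSW}. The current at which $\bar n=1$ is
$e^*v/a=0.53\,$nA. At $V=400\,\mu$V we have $\omega a/v\approx20$ and
$I_H=5.2\,$nA, so that a reflection of ten percent gives $\bar n\approx0.97$.

For equal contacts the oscillations are then reduced by a factor of about
four, and the nodes move to higher voltage by $0.27$ of their spacing. The
offset that distinguishes $g=1/3$ from a Fermi liquid is one third of the
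spacing, in the opposite direction. Under these conditions a lowest order
analysis of the node positions would find a nearly Fermi liquid edge.

At $T=30\,$mK the two terms of Eq.~(\ref{coh}) are equal when contact $j$
reflects $0.15\,$nA. All of these numbers come from the leading asymptotic
term. We have not evaluated the constant in the error bound, so at
$\omega a/v\approx20$ they should be regarded as estimates.

\section{Conclusions}

We have obtained the counting statistics of the Laughlin interferometer at
high bias to all orders in the tunneling amplitudes. The interference is
controlled by the number of quasiparticles reflected per round trip. Through
it, the phase $2\pi\nu$ appears in the envelope of the oscillations, in their
nodes and in their noise, without any change in the number of localized
quasiparticles and without an external source.

The result has definite limits. The bias is taken to infinity before the
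measuring time, and we have not proved that the error is uniform as
$\tau\to\infty$. Contacts that reflect a finite fraction of the Hall current
are not covered. In the model, $g$ is both the scaling dimension and the
statistical parameter, so Eq.~(\ref{ratio}) tests the ideal edge theory as a
whole. Charging effects, which are absent from the model, produce dephasing of
a similar kind \cite{NB} and would have to be screened in an experiment.

\appendix
\section{Summation of the Keldysh series}

Here we derive Eq.~(\ref{main}). The plan is to group the tunneling vertices
into clusters that lie close to one another's light cones. We show that only
neutral pairs matter, and then sum over the pairs. The picture of tunneling
events as Keldysh dipoles goes back to Ref.~\cite{CFW}. The estimates use
standard tools for Coulomb gases, namely a finite range decomposition of the
interaction \cite{Brydges}, and Onsager's inequality together with sums over
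nearest neighbor graphs \cite{JSW}. We prove the versions that we need.

The letters $C$ and $c$ denote positive constants. They may depend on $g$,
$\eta$, $T$, $\tau$, the $x_j$ and the bounds on $\gamma_j$ and $|\lambda|$,
but not on $\omega$ or on the order of perturbation theory. For small
$\eta>0$ we set
\begin{equation}
K=\omega^\eta,\qquad\rho=K/\omega,\qquad\epsilon=\omega^{-1/2}K^{1-g},
\end{equation}
so that $|\Gamma_j|\rho^{1-g}\le C\epsilon$. We write $O_*(z)$ for $O(zK^b)$,
with $b$ independent of $\eta$. Since $\eta$ is arbitrary, such powers of $K$
become the factor $\omega^\eta$ in the final statement.

\subsection{The series}

A vertex $\alpha$ has a time $t_\alpha\in[0,\tau]$, a contact position
$x_\alpha$, a charge $s_\alpha=\pm1$, and an amplitude $\Gamma_\alpha$, equal
to $\Gamma_j$ for $s_\alpha=1$ and $\Gamma_j^*$ for $s_\alpha=-1$. Put
$r_\alpha=t_\alpha-x_\alpha$ and $l_\alpha=t_\alpha+x_\alpha$. The free
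correlation function of $n$ vertices vanishes unless $\sum s_\alpha=0$, and
then has modulus
\begin{equation}
W=\prod_{\alpha<\beta}\big|S(r_\alpha-r_\beta)\,S(l_\alpha-l_\beta)\big|^{gs_\alpha s_\beta}.
\end{equation}
Let $\sigma_\alpha=+1$ on the forward Keldysh branch and $-1$ on the backward
one. Spacelike pairs contribute no phase. A timelike pair in which $\alpha$ is
the earlier vertex contributes $e^{i\pi g\sigma_\alpha s_\alpha s_\beta}$,
because the branch of the earlier vertex fixes the order of the two
operators. Each vertex also carries
$-i\sigma_\alpha e^{i\sigma_\alpha s_\alpha\lambda/2}$. The sums over the
$\sigma_\alpha$ therefore factorize, as they do for one contact \cite{BLZ},
and
\begin{equation}
\chi=\sum_n\frac1{n!}\sum_{x_\alpha,\ \sum s_\alpha=0}\int W\,
\prod_\alpha2s_\alpha\Gamma_\alpha\,e^{-is_\alpha\omega t_\alpha}
\sin\Big(\frac\lambda2+\pi gQ_\alpha\Big)\,dt_\alpha .
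\label{series}
\end{equation}
Here $Q_\alpha$ is the total charge of the vertices $\beta$ in the forward
light cone of $\alpha$, that is, with $t_\beta-t_\alpha>|x_\beta-x_\alpha|$.
The sines are bounded uniformly in $Q_\alpha$.

\subsection{Separation of scales}

Choose a smooth, even, positive definite function $h$, supported in $[-1,1]$,
with $h(0)=1$. Define
\begin{equation}
G(u)=\int_0^\rho h\Big(\frac uy\Big)\frac{dy}y,\qquad
D_0(u)=\int_\rho^\infty\Big[1-h\Big(\frac uy\Big)\Big]\frac{dy}y,\qquad
D(u)=D_0(u)+\ln\frac{S(u)}u .
\end{equation}
Rescaling $y$ shows that $G-D_0=\ln(c_0\rho/|u|)$, with $c_0$ depending only
on $h$. Hence $\ln|S|=\ln(c_0\rho)-G+D$. The function $G$ vanishes for
$|u|\ge\rho$. The function $D$ is smooth, and on bounded intervals
\begin{equation}
|D^{(p)}(u)|\le C_p\,(\rho+|u|)^{-p},\qquad p\ge1 .
\label{Dp}
\end{equation}
Both terms of $D$ are positive superpositions of $1-\cos ku$. For $D_0$ this
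follows from the positive definiteness of $h$, and for the other term from
\begin{equation}
\ln\frac{S(u)}u=2\int_0^\infty\frac{dk}k\,\frac{1-\cos ku}{e^{k/T}-1}.
\end{equation}
So there are independent smooth real Gaussian processes $\zeta_R,\zeta_L$,
with zero mean and with increments of variance $2D(u)$ over a distance $u$.
We denote their average by $\mathbb E$, and put
$\Theta_x(t)=\sqrt g\,[\zeta_R(t-x)+\zeta_L(t+x)]$. For a neutral set of
vertices,
\begin{equation}
W=(c_0\rho)^{-gn}\,W_s\;\mathbb E\prod_\alpha e^{is_\alpha\Theta_{x_\alpha}(t_\alpha)},
\qquad
\ln W_s=-g\sum_{\alpha<\beta}s_\alpha s_\beta
\big[G(r_\alpha-r_\beta)+G(l_\alpha-l_\beta)\big].
\label{split}
\end{equation}

Let $d^R_\alpha$ be the distance from $r_\alpha$ to the nearest other
$r_\beta$, and define $d^L_\alpha$ likewise. In the sum
$\sum_{\alpha<\beta}s_\alpha s_\beta h((r_\alpha-r_\beta)/y)$, only vertices
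with $d_\alpha^R<y$ contribute. By positive definiteness the sum is at least
minus one half of their number. Integrating over $y$ gives, for any set of
vertices,
\begin{equation}
W_s\le\prod_\alpha\Big[\max\Big(1,\frac\rho{d^R_\alpha}\Big)
\max\Big(1,\frac\rho{d^L_\alpha}\Big)\Big]^{g/2}.
\label{onsager}
\end{equation}

\subsection{Clusters}

Take a smooth partition of unity $\sum_\ell f_0(t/\rho-\ell)=1$, with
$f_0\ge0$ supported in $[-1,1]$, and insert it at each vertex. This assigns
the vertex to a \emph{cell} $b$, specified by a contact $x_b$ and a center
$t_b=\ell\rho$. There are $M\le C/\rho$ cells. Call two cells adjacent if
\begin{equation}
\big|\,|t_b-t_{b'}|-|x_b-x_{b'}|\,\big|\le3\rho .
\end{equation}
A cell is adjacent to itself and to a bounded number of others. Vertices in
nonadjacent cells are more than $\rho$ apart in both $r$ and $l$, and their
causal relation is determined by the cells alone.

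A \emph{cluster} $P$ is a set of occupation numbers $n_{b,s}$ whose occupied
cells are connected under adjacency. We write $|P|=\sum n_{b,s}$. Two clusters
are compatible if no cell of one is adjacent to a cell of the other. Then
$W_s$ factorizes over clusters, and Eq.~(\ref{series}) becomes
\begin{equation}
\chi=\mathbb E\sum_{\{P\}}\prod_Pz_P ,
\label{gas}
\end{equation}
summed over sets of compatible clusters with zero total charge. The activity
is
\begin{equation}
z_P=\frac{(c_0\rho)^{-g|P|}}{\prod n_{b,s}!}\int W_s\prod_{\alpha\in P}
2s_\alpha\Gamma_\alpha\,f_0\Big(\frac{t_\alpha-t_{b_\alpha}}\rho\Big)
e^{is_\alpha[\Theta_{x_\alpha}(t_\alpha)-\omega t_\alpha]}
\sin\Big(\frac\lambda2+\pi gQ_\alpha\Big)\,dt_\alpha .
\label{z}
\end{equation}
The other clusters enter $z_P$ only by adding to $Q_\alpha$ an integer
$Q^{\rm ext}_b$ that is constant on each cell. Let $\|z_P\|$ be the supremum
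of $|z_P|$ over these integers.

We first show that
\begin{equation}
\|z_P\|\le(C\epsilon)^{|P|},
\label{crude}
\end{equation}
even when the integrand is replaced by its modulus. By (\ref{onsager}) and the
Schwarz inequality, it suffices to integrate
$\prod_\alpha\max(1,\rho/d^R_\alpha)^g$ and its counterpart for $L$. This
product is at most $\prod\max(1,\rho/u)^{2g}$, taken over the gaps $u$ between
consecutive $r_\alpha$. Divide the $r$ axis into bins of length $\rho$. Each
vertex lies in one of three bins. Once the bins and the order within each bin
are fixed, we integrate from right to left, and each vertex gives at most
$\rho/(1-2g)$. A bin meets at most $4N$ cells, so by the multinomial theorem
the number of orders is at most $(8N)^{|P|}\prod n_{b,s}!$. This proves
(\ref{crude}).

At most $C^n$ clusters of size $n$ contain a given cell. The clusters with
$|P|\ge n$ therefore have total activity $O(M\epsilon^n)$, and
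Eqs.~(\ref{series}) and (\ref{gas}) converge absolutely. Oscillations have not
been used so far, so the same argument with $\rho$ small enough gives
convergence for arbitrary amplitudes.

\subsection{Reduction to neutral pairs}

Fix an integer $p_0$ such that $K^{(g-1)p_0}\le\omega^{-2}$. Call a cell
\emph{rough} if $\rho^p|\Theta^{(p)}_{x_b}(t)|>K^g$ for some $1\le p\le p_0$
and some $|t-t_b|\le5\rho$. Let $R$ be the number of rough cells.

By the one-dimensional Sobolev inequality, a rough cell has
${\cal E}_b\ge cK^{2g}$, where
\begin{equation}
{\cal E}_b=\sum_{p=1}^{p_0+1}\rho^{2p-1}\int_{|t-t_b|\le5\rho}
\big[\Theta^{(p)}_{x_b}(t)\big]^2dt .
\end{equation}
The sum of ${\cal E}_b$ over any $n$ distinct cells is a positive quadratic
form in Gaussian variables. By (\ref{Dp}) its mean is at most $Cn$. Its
eigenvalues are at most $C$, because $\rho^{2p-1}\int|D^{(2p)}|\,du\le C$ and
the intervals have bounded overlap. Hence
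$\mathbb E\exp(c\sum{\cal E}_b)\le e^{Cn}$ for small $c$, and the probability
that $R\ge n$ is at most $(Me^{C-cK^{2g}})^n$. It follows that, for any
constant $C'$,
\begin{equation}
\mathbb E\big[e^{C'R};\,R\ge1\big]\quad\mbox{vanishes faster than any power of }1/\omega .
\label{rough}
\end{equation}

Two kinds of cluster without rough cells obey better bounds than
(\ref{crude}).

\emph{i) Charged clusters with $|P|\le2$.} Suppose the cells do not touch
$t=0$ or $t=\tau$, and integrate over a common translation $t$ of the
vertices. The factor $W_s$ and the sines do not depend on $t$. What remains is
$e^{-iq\omega t}$, with $q\ne0$ the charge of $P$, times a function of compact
support whose $p_0$-th derivative is at most $C(K^g/\rho)^{p_0}$. Integrating
by parts $p_0$ times gives $\|z_P\|\le C\omega^{-2}$.

\emph{ii) Neutral pairs.} We call a pair \emph{direct} if both vertices are at
one contact, and \emph{crossed} otherwise. Let $w$ be the offset of one vertex
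from the light cone of the other, so that $|w|\le5\rho$. Then
$W_s=(c_0\rho/|w|)^\mu e^{\mu D_0(w)}$, with $\mu=2g$ for a direct pair and
$\mu=g$ for a crossed one. On each side of $w=0$ the sines are constant, and
we need $\int|w|^{-\mu}e^{\pm i\omega w}f(w)\,dw$. Here $|f|\le C$ and
$|f'|\le CK^g/\rho$, apart from a possible jump at an end of $[0,\tau]$. We
bound the range $|w|<1/\omega$ directly and integrate by parts once on the
rest. The result is at most $C\omega^{\mu-1}(1+K^{g-\mu})$, so that
\begin{equation}
\|z_P\|\le C\rho\,K^{\mu-2g}\le C\rho .
\label{pair}
\end{equation}

Let $\Lambda$ be the sum of $\|z_P\|$ over all clusters, and $\Lambda_c$ the
sum over charged ones. Using (\ref{crude}) in all cases not covered by i) and
ii), and $M\epsilon^3=O_*(\omega^{-1/2})$, we obtain
\begin{equation}
\Lambda\le C+C\epsilon R,\qquad\Lambda_c\le(1+R)\,O_*(\omega^{-1/2}).
\end{equation}
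By neutrality, a term of Eq.~(\ref{gas}) that contains a charged cluster
contains at least two. Such terms total at most
$\mathbb E[\Lambda_c^2e^\Lambda]=O_*(\omega^{-1})$. Terms containing a neutral
cluster with $|P|\ge4$ total at most
$CM\epsilon^4\,\mathbb Ee^\Lambda=O_*(\omega^{-1})$. We are left with a gas of
neutral pairs.

\subsection{Sum over direct pairs}

The two cells of a direct pair are at most $3\rho$ apart. They therefore lie
on the same side of the light cone of any cell adjacent to neither. So a
direct pair does not contribute to $Q^{\rm ext}$ of any compatible cluster,
and $Q^{\rm ext}$ is the same on its own two cells. Once the set ${\cal X}$ of
crossed pairs is fixed, all the activities are fixed.

Put $Z_{\cal X}=\prod_{X\in{\cal X}}z_X$, and let $Y_{\cal X}$ be the sum of
$z_P$ over direct pairs compatible with ${\cal X}$. If the direct pairs did
not exclude one another, their sum would be $e^{Y_{\cal X}}$. There are $O(M)$
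ways to choose two mutually incompatible pairs, so dropping the exclusion
changes $\chi$ by at most $CM\epsilon^4\,\mathbb Ee^{2\Lambda}$. Thus
\begin{equation}
\chi=\sum_{\cal X}\mathbb E\big[Z_{\cal X}\,e^{Y_{\cal X}}\big]+O_*(\omega^{-1}).
\label{XY}
\end{equation}

Let $\Omega({\cal X})$ be the integral that gives $\mathbb EZ_{\cal X}$, with
the integrand replaced by its modulus \emph{after} the Gaussian average. It
contains the full weight $W$ of the $2k$ vertices, where $k=|{\cal X}|$. We
claim that
\begin{equation}
\sum_{|{\cal X}|=k}\Omega({\cal X})\le(C\kappa)^k,\qquad\kappa=\omega^{-g}K^{1-g}.
\label{Omega}
\end{equation}
To see this, use Eqs.~(\ref{split}) and (\ref{onsager}) with $\rho$ replaced
by $1$. They give
$W\le C^k\prod_\alpha[\min(1,d^R_\alpha)\min(1,d^L_\alpha)]^{-g/2}$. Describe
a crossed pair $X$ by its later time $t_X$ and its offset $w_X$.

In one of the coordinates $r,l$, the two vertices of $X$ are $|w_X|$ apart,
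and all other vertices are more than $\rho$ away. That coordinate contributes
at most $C|w_X|^{-g}$. In the other coordinate the two vertices are a finite
distance apart. Their distance from a vertex of another pair $X'$ exceeds
$\rho$, and equals $|t_X-t_{X'}-\Delta|$ to within $10\rho$. Here $\Delta$
belongs to a finite set determined by the $x_j$. The distance is thus at least
$|t_X-t_{X'}-\Delta|/11$. For $k\ge2$ it follows that
\begin{equation}
W\le C^k\prod_X\Big[|w_X|^{-g}\sum_{X'\ne X}f_1(t_X-t_{X'})\Big],\qquad
f_1(u)=1+\sum_\Delta|u-\Delta|^{-g}.
\end{equation}
For $k=1$ we simply have $W\le C|w_X|^{-g}$.

Each $w_X$ integral, together with the two amplitudes, gives
$C|\Gamma|^2\rho^{1-g}\le C\kappa$. Expanding the product gives at most $k^k$
terms. Each is a graph on the pairs, with exactly one cycle in every connected
component. Since $2g<1$, the function $f_1$ is square integrable on bounded
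intervals. We open each cycle by applying the Schwarz inequality to one of its
integrations, and do the rest with $\int f_1\le C$. Each graph is then at most
$C^k$. The pairs are unordered, which supplies a factor $1/k!$, and
(\ref{Omega}) follows.

Next we replace $Y_{\cal X}$ by its mean $\bar Y_{\cal X}$. For a neutral set
$F$ of $2k$ vertices, write
$\Theta_F=\sum_{\alpha\in F}s_\alpha\Theta_{x_\alpha}(t_\alpha)$. If $P$ is a
direct pair with a vertex at $(r,l)$, Eq.~(\ref{Dp}) gives
\begin{equation}
|\mathbb E\,\Theta_P\Theta_F|\le C\,\Sigma_{PF},\qquad
\Sigma_{PF}=\sum_{\alpha\in F}\Big[\frac\rho{\rho+|r-r_\alpha|}
+\frac\rho{\rho+|l-l_\alpha|}\Big]\le4k .
\end{equation}
Because the phases are Gaussian,
\begin{equation}
\big|{\rm Cov}(e^{i\Theta_F},e^{i\Theta_P})\big|
=\mathbb Ee^{i\Theta_F}\;\mathbb Ee^{i\Theta_P}\,
\big|e^{\pm\mathbb E\Theta_P\Theta_F}-1\big|
\le C^k\,\Sigma_{PF}\;\mathbb Ee^{i\Theta_F}.
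\end{equation}
The sum of $\Sigma_{PF}$ over the cells of $P$ is at most $Ck\ln M$. Taking
for $F$ first the set ${\cal X}$ and then a second direct pair, and using
(\ref{crude}), we find
\begin{equation}
\big|\mathbb E[Z_{\cal X}(Y_{\cal X}-\bar Y_{\cal X})]\big|
\le C^k\,\Omega({\cal X})\,\epsilon^2\ln M,\qquad
\mathbb E|Y_{\cal X}-\bar Y_{\cal X}|^2\le CM\epsilon^4\ln M .
\label{cov}
\end{equation}

Now expand $e^Y$ to first order about $\bar Y$, noting that
$|\bar Y|\le\mathbb E\Lambda\le C$. By (\ref{Omega}) and (\ref{cov}), the
linear term contributes $O_*(\omega^{-1})$ to Eq.~(\ref{XY}). The remainder is
at most $C|Y-\bar Y|^2e^\Lambda$. On the event $R\ge1$ its contribution is
negligible by (\ref{rough}). On the event $R=0$ we have $\Lambda\le C$, and
$|Z_{\cal X}|\le(C\rho)^k$ by (\ref{pair}). Since
$\sum_{\cal X}(C\rho)^{|{\cal X}|}\le C$, the second bound in (\ref{cov})
again gives $O_*(\omega^{-1})$. Therefore
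\begin{equation}
\chi=\sum_{k\ge0}\chi_k+O_*(\omega^{-1}),\qquad
\chi_k=\sum_{|{\cal X}|=k}e^{\bar Y_{\cal X}}\,\mathbb EZ_{\cal X},\qquad
|\chi_k|\le C(C\kappa)^k .
\label{chik}
\end{equation}

\subsection{The two leading terms}

The mean activity of a pair is given by the second order integrand of
Eq.~(\ref{series}), with $\lambda/2$ replaced by
$y=\lambda/2+\pi gQ^{\rm ext}$. Summing over adjacent cells leaves a cutoff on
$w$. It is smooth on the scale $\rho$, equal to one for $|w|\le\rho$, and zero
for $|w|\ge5\rho$. Within it, $S(w)=w[1+O(\rho^2)]$ and
$S(2a_{jk}+w)=S(2a_{jk})[1+O(\rho)]$. After these replacements the cutoff can
be removed, with a relative error $O(K^{1-p_0})$, by integrating by parts
$p_0$ times. The integrals that remain are
\begin{equation}
\int_0^\infty w^{-\mu}e^{-is\omega w}\,dw
=-is\,e^{i\pi s\mu/2}\,\Gamma(1-\mu)\,\omega^{\mu-1},\qquad s=\pm1 .
\end{equation}

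Let $s$ be the charge of the later vertex. Direct pairs at contact $m$ have
the weight per unit time
\begin{equation}
-4|\Gamma_m|^2\sin y\sum_{s=\pm1}\sin(y+\pi gs)\int_0^\infty w^{-2g}e^{-is\omega w}dw
=\gamma_m\big(e^{2iy}-1\big).
\label{direct}
\end{equation}
The sum over $s$ is done with
$\sum_s(-is)e^{i\pi gs}\sin(y+\pi gs)=-ie^{iy}\sin2\pi g$, followed by the
reflection formula for the gamma function. A bounded number of pairs lie near
$t=0$, near $t=\tau$, or near a point where $Q^{\rm ext}$ jumps. Each of them
is $O(\epsilon^2)=O_*(\omega^{-1})$. With no crossed pair,
$Q^{\rm ext}=0$ everywhere, and
\begin{equation}
\bar Y_\emptyset=\ln\chi_0=(e^{i\lambda}-1)\,\tau\sum_m\gamma_m+O_*(\omega^{-1}).
\end{equation}

Now take one crossed pair $X$, with charge $s$ at contact $j$ and time $t$,
and charge $-s$ at contact $k$ and time $t-a_{jk}-w$. A direct pair at contact
$m$ and time $t'$ has only the later vertex in its forward cone when
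$t-a_{jk}-a_{mk}<t'<t-a_{mj}$, up to $O(\rho)$. In this interval
$Q^{\rm ext}=s$, and outside it $Q^{\rm ext}=0$. Integrating
Eq.~(\ref{direct}) over $0<t'<\tau$ gives
\begin{equation}
\bar Y_X=\bar Y_\emptyset+n_{jk}(t)\,e^{i\lambda}\big(e^{2\pi isg}-1\big)
+O_*(\omega^{-1}),
\end{equation}
with $n_{jk}(t)$ as in Eq.~(\ref{nt}).

The crossed pair itself has $y=\lambda/2$, and is timelike for $w>0$. Its
weight per unit $t$, for $a_{jk}<t<\tau$, is
\begin{align}
&-4|\Gamma_j\Gamma_k|\,\frac{e^{is(\theta_j-\theta_k-\omega a_{jk})}}{S(2a_{jk})^g}\,
\sin y\int_0^\infty\frac{dw}{w^g}
\Big[e^{-is\omega w}\sin(y+\pi gs)+e^{is\omega w}\sin y\Big]\nonumber\\
&\qquad=(e^{i\lambda}-1)\,A_{jk}\,e^{-is\psi_{jk}} ,
\end{align}
since the integral equals
$-i\,\Gamma(1-g)\,\omega^{g-1}e^{iy}e^{i\pi gs/2}\sin\pi g$. Multiplying by
$e^{\bar Y_X-\bar Y_\emptyset}$ and summing over $j$, $k$, $s$ and $t$ shows
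that $\chi_1/\chi_0$ is the interference term of Eq.~(\ref{main}), up to
$O_*(\omega^{-1})$.

By Eq.~(\ref{chik}),
$\ln\chi=\ln\chi_0+\chi_1/\chi_0+O(\kappa^2)+O_*(\omega^{-1})$. Since $2g<1$,
this is Eq.~(\ref{main}). For two contacts, $\chi_k$ changes by $(-1)^k$ under
$\theta_1\to\theta_1+\pi$. The terms $\chi_2/\chi_0$ and $(\chi_1/\chi_0)^2$
are then even, and the odd part of $\ln\chi$ has the error
$O(\kappa^3)+O_*(\omega^{-1})$ stated in Section \ref{model}.

\end{document}
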